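\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tc}{\operatorname{top}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Neg}{\operatorname{Neg}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\ReLUInj}{\textsc{ReLU-Layer Injectivity}}

\title{Tight Complexity of ReLU-Layer Injectivity\\ in the Input Dimension}
\author{Claude}
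\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A layer of a neural network can be inverted only if it is injective. Froese, Grillo, and Skutella [COLT 2025] proved that deciding injectivity of a ReLU-layer is coNP-complete and gave an algorithm with running time $(d+1)^d\cdot\poly(S)$, where $d$ is the input dimension and $S$ the input size. They asked whether this can be improved or whether a lower bound of $2^{\Omega(d\log d)}$ holds.

We determine the optimal dependence on $d$. We give a deterministic algorithm with running time $4^d\cdot\poly(S)$, and we show that the base $4$ cannot be replaced by any smaller constant unless the Strong Exponential Time Hypothesis fails. The lower bound holds for layers without bias that have $O(d)$ neurons with sparse, bounded integer weights. Our analysis also shows that the directions in which a ReLU-layer loses information form a union of $O(4^d/\sqrt d)$ subspaces, whatever the number of neurons, and that this is tight up to a constant factor.

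Finally, we prove that fixed-parameter tractability does not survive an affine output layer: injectivity of 2-layer ReLU networks is coW[1]-hard with respect to $d$.
\end{abstract}

\section{Introduction}

Networks built from rectified linear units (ReLUs) are a standard model in machine learning. In inverse problems and generative modeling one wants to recover the input of such a network from its output, which requires the network to be injective; see \citet{PKLDH22}. The usual way to guarantee this is to make every layer injective. It is therefore a basic task to test a single layer.

Formally, \ReLUInj{} asks, for a matrix $W\in\mathbb Q^{m\times d}$ and a vector $b\in\mathbb Q^m$, whether the map $x\mapsto[Wx+b]_+$ is injective on $\R^d$. The characterization of \citet{PKLDH22} leads to an algorithm whose running time has exponential part $\min\{2^m,m^d\}$. \citet{FGS25} proved that the problem is coNP-complete and that it cannot be solved in $2^{o(m+d)}$ time under the Exponential Time Hypothesis (ETH). They also showed fixed-parameter tractability with respect to $d$, by a search tree algorithm running in $(d+1)^d\cdot\poly(S)$ time on inputs of size $S$. Their first open question is whether this bound can be improved or whether $2^{\Omega(d\log d)}$ time is necessary. To our knowledge, $(d+1)^d$ has remained the best bound; it is the one quoted in the recent work of \citet{FGHS26}.

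\paragraph*{Our Contributions.}
Our main result is that the complexity of \ReLUInj{} in the input dimension is $4^d$, up to polynomial factors from above and, under the Strong Exponential Time Hypothesis (SETH), up to a factor $2^{o(d)}$ from below.

In Section~\ref{sec:lower}, we show that for no $\varepsilon>0$ can the problem be solved in $(4-\varepsilon)^d\cdot\poly(S)$ time unless SETH fails (Theorem~\ref{thm:lower}). The reduction stores almost two Boolean variables in each input dimension. It produces layers without bias that have $O(d)$ neurons, each with an integer weight vector of bounded $\ell_1$-norm.

In Section~\ref{sec:algorithm}, we give a deterministic algorithm with running time $4^d\cdot\poly(S)$ (Theorem~\ref{thm:upper}). This answers the question of \citet{FGS25}. Layers with $m<2d$ are never injective, so the new time bound also subsumes $2^m$ and $m^d$. Unlike the earlier search tree, our algorithm uses exponential space. As a by-product we obtain an unconditional structural result: the directions along which two inputs can have the same image form a union of at most $\binom{2d+2}{d-1}$ subspaces, and this is tight up to a constant factor (Corollary~\ref{cor:subspaces}).

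In Section~\ref{sec:output}, we show that such an algorithm is unlikely to exist for any larger architecture. If the ReLU-layer is followed by an affine map, then injectivity is coW[1]-hard with respect to $d$ (Theorem~\ref{thm:twolayer}).

\paragraph*{Related Work.}
\citet{HEB23} study injectivity of a ReLU-layer on a ball by means of frame theory, and \citet{Xie26} studies the width at which a layer with Gaussian weights becomes injective. \citet{FGHS26} prove that injectivity of networks with $\ell\ge3$ layers is coW[$\ell-2$]-hard with respect to $d$. They describe the case of one hidden layer as fixed-parameter tractable, referring to \citet{FGS25}. That algorithm treats a ReLU-layer with no map applied afterwards, and Theorem~\ref{thm:twolayer} shows that the distinction matters.

Our algorithm builds on the method of \citet{Mat95} for linear programming with few violated constraints, which moves from optimum to optimum by discarding one tight constraint at a time. When at most $k$ constraints may be violated, binomial bounds on the number of such optima are known \citep{Cla93,GW01}. In our setting arbitrarily many constraints may be violated, and only their \emph{rank} is restricted, as in the matroid version of the colorful Helly theorem \citep{KM05}. We count the optima by a triangular linear independence argument. Arguments of this kind go back to the work on Bollob\'as-type inequalities by \citet{Lov77}, \citet{Fra82}, and \citet{Kal84}, and \citet{AK85} used one to prove the upper bound theorem for polytopes.

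In the lower bound, we encode groups of variables by the states of constant-size gadgets, following \citet{LMS18}. Restricting the states to a sphere in order to put them in convex position is the idea behind the construction of \citet{Beh46}.

\section{Preliminaries}\label{sec:prelims}

We write $[n]\coloneqq\{1,\dots,n\}$, denote the all-ones vector by $\mathbf 1$, and use $\|\cdot\|$ for the Euclidean norm.

\begin{definition}
The \emph{ReLU-layer} with weights $W\in\R^{m\times d}$ and biases $b\in\R^m$ is the map $\phi_{W,b}\colon\R^d\to\R^m$, $x\mapsto[Wx+b]_+$, where $[\cdot]_+$ takes the maximum with $0$ in each coordinate. A \emph{2-layer ReLU network} is a ReLU-layer followed by an affine map.
\end{definition}

We denote the rows of $W$ by $w_1,\dots,w_m$ and identify the $i$-th \emph{neuron} with the affine function $x\mapsto\inner{w_i,x}+b_i$. Throughout, weights and biases are rational, and $S$ is their total encoding length. Multiplying a neuron by a positive number does not change which inputs have the same image, so we may assume that $W$ and $b$ are integral.

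\paragraph*{Witnesses for Non-Injectivity.}
A vector $y\ne0$ is a \emph{collision direction} of a layer $\phi$ if $\phi(u)=\phi(u+\lambda y)$ for some $u\in\R^d$ and $\lambda\neq0$. Thus, $\phi$ is injective if and only if it has no collision direction. A pair $(x,y)\in\R^d\times\R^d$ \emph{satisfies} neuron $i$ if
\[
\inner{w_i,y}=0\qquad\text{or}\qquad\inner{w_i,x}+b_i<0 .
\]
It is a \emph{witness} if $y\neq0$ and it satisfies all neurons. The next lemma restates the rank criterion of \citet{PKLDH22} and \citet{FGS25}.

\begin{lemma}\label{lem:witness}
A vector $y$ is a collision direction if and only if $(x,y)$ is a witness for some $x$.
\end{lemma}

\begin{proof}
If $(x,y)$ is a witness, then $\phi(x+\lambda y)=\phi(x)$ for all sufficiently small $\lambda$. Conversely, let $\phi(u)=\phi(u+\lambda y)$ with $\lambda\ne0$, and put $x\coloneqq u+\lambda y/2$. If $\inner{w_i,y}\neq0$, then neuron $i$ takes different values at $u$ and $u+\lambda y$, while the rectified values agree. So both values are nonpositive and one is negative, and hence the value at $x$ is negative.
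\end{proof}

For example, if $m<2d$, choose $v$ not orthogonal to any nonzero row. After possibly replacing $v$ by $-v$, fewer than $d$ rows satisfy $\inner{w_i,v}>0$. A large multiple of $v$ and a vector $y\ne0$ orthogonal to these rows form a witness.

\paragraph*{(Parameterized) Complexity Theory.}
ETH states that \textsc{3-SAT} on $n$ variables cannot be solved in $2^{o(n)}$ time. SETH states that for every $\theta<1$ there is a $k$ such that \textsc{$k$-SAT} cannot be solved in $O(2^{\theta n})$ time \citep{IP01}. By the Sparsification Lemma \citep{IPZ01}, SETH is equivalent to the following statement.
\begin{quote}
For every $\theta<1$ there are $k$ and $c$ such that \textsc{$k$-SAT} with $n$ variables and at most $cn$ clauses cannot be solved in $2^{\theta n}\cdot\poly(n)$ time.
\end{quote}
A problem is \emph{fixed-parameter tractable} with respect to $d$ if it can be solved in $g(d)\cdot\poly(S)$ time for some computable function $g$. It is coW[1]-hard if its complement is W[1]-hard; see \citet{DF13}. \textsc{Clique} is W[1]-hard with respect to the clique size $k$, and under ETH it cannot be solved in $g(k)\cdot n^{o(k)}$ time on $n$-vertex graphs \citep{CHKX06}. We also use that rational linear programs can be solved in polynomial time and that the vertices of a rational polyhedron have polynomial encoding length \citep{Sch86}.

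\section{SETH-Hardness of Injectivity}\label{sec:lower}

In this section we prove the following lower bound.

\begin{theorem}\label{thm:lower}
Assume SETH. For every $\varepsilon\in(0,3)$ there is a constant $C$ such that \ReLUInj{} cannot be solved in $(4-\varepsilon)^d\cdot\poly(S)$ time, even if $b=0$, $m\le Cd$, and every row of $W$ is an integer vector of $\ell_1$-norm at most $C$.
\end{theorem}

The reduction uses both halves of a witness $(x,y)$. We view blocks of coordinates of $x$ and $y$ as polynomials of degree $r$, which have to divide $2r$ prescribed roots between them. This gives $\binom{2r}{r}\approx4^r$ choices in $r+1$ dimensions. Clauses will be expressed by linear inequalities on $x$. For that to work, the possible values of $x$ must be in convex position, which we achieve with a linear equation on $y$.

\subsection{Blocks and Groups}

Fix positive integers $r$ and $k$. All constants in this subsection depend only on $r$ and $k$. Let $\mathcal T$ be the family of $r$-element subsets of $[2r]$, let $N\coloneqq|\mathcal T|=\binom{2r}r$, and write $\overline T\coloneqq[2r]\setminus T$. We identify a real polynomial $p$ of degree at most $r$ with its coefficient vector in $\R^{r+1}$, and we write $\tc(p)$ for the coefficient of $\xi^r$. For $i\in[2r]$ and $T\in\mathcal T$, define
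\[
\alpha_i\coloneqq(N+1)^{2^{i-1}},\qquad q_T(\xi)\coloneqq\prod_{i\in T}(\xi+\alpha_i).
\]
The $q_T$ are distinct vectors in $\Z^{r+1}$. Put
\[
\rho\coloneqq\Bigl(\sum_{T\in\mathcal T}\|q_T\|^2\Bigr)^{1/2}\ge1,\qquad
\eta\coloneqq\frac1{2kN\rho}\le\frac14,\qquad
\Gamma\coloneqq\sum_{T\in\mathcal T}q_T(0).
\]
For each $T\in\mathcal T$, the linear map $p\mapsto\bigl(\tc(p),(p(-\alpha_i))_{i\in T}\bigr)$ is invertible and sends $q_T$ to $(1,0,\dots,0)$. Hence there is a positive integer $M$ such that, for all $T\in\mathcal T$ and all $p$,
\begin{equation}\label{eq:M}
|\tc(p)-1|<\tfrac1M\ \text{ and }\ |p(-\alpha_i)|<\tfrac1M\text{ for all }i\in T
\quad\Longrightarrow\quad\|p-q_T\|<\eta .
\end{equation}

\begin{lemma}\label{lem:block}
Let $p$ and $p'\ne0$ be polynomials of degree at most $r$ with $|\tc(p)-1|<1/M$. Suppose that for each $i\in[2r]$ we have $|p(-\alpha_i)|<1/M$ or $p'(-\alpha_i)=0$. Then there is a $T\in\mathcal T$ with $\|p-q_T\|<\eta$ and $p'=\tc(p')\,q_{\overline T}$. In particular, $\tc(p')\ne0$.
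\end{lemma}

A \emph{group} consists of $N$ blocks. A \emph{state} is a bijection $\pi\colon[N]\to\mathcal T$, and we associate with it the vector $v_\pi\coloneqq(q_{\pi(1)},\dots,q_{\pi(N)})\in\Z^{N(r+1)}$.

\begin{lemma}\label{lem:group}
\leavevmode
\begin{enumerate}
\item[(a)] Sets $T_1,\dots,T_N\in\mathcal T$ satisfy $\sum_{j=1}^Nq_{\overline{T_j}}(0)=\Gamma$ if and only if $j\mapsto T_j$ is a state.
\item[(b)] For distinct states $\pi,\sigma$ we have $\inner{v_\pi,v_\pi}=\rho^2$ and $\inner{v_\pi,v_\sigma}\le\rho^2-1$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lower}.

Our layer has no bias, so its neurons are linear forms, and $(x,y)$ satisfies a neuron $e$ if $e(y)=0$ or $e(x)<0$. Let $R\coloneqq\rho^2+1$, an integer greater than $\rho$. For linear forms $e,h,f$ we define the sets of neurons
\[
\Eq(e)\coloneqq\{e,-e\},\qquad \Neg(h,f)\coloneqq\{Rh,\ Rh+f,\ Rh-f\}.
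\]

\begin{observation}\label{obs:gadgets}
\leavevmode
\begin{enumerate}
\item[(a)] The pair $(x,y)$ satisfies $\Eq(e)$ if and only if $e(y)=0$.
\item[(b)] If $(x,y)$ satisfies $\Neg(h,f)$ and $f(y)\neq0$, then $h(x)<0$.
\item[(c)] If $h(x)\le-1$ and $|f(x)|\le\rho$, then $(x,y)$ satisfies $\Neg(h,f)$ for every $y$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), note that $e(x)$ and $-e(x)$ cannot both be negative. In (b), if $h(y)\ne0$, then the first neuron gives $h(x)<0$. Otherwise, the other two neurons are nonzero at $y$ and hence negative at $x$, and their sum is $2Rh$. In (c), all three neurons are negative at $x$.
\end{proof}

\subsection{The Reduction}

Let $\Phi$ be a CNF formula with $n$ variables and at most $k$ literals per clause. Put $s\coloneqq\lfloor\log_2N!\rfloor$ and $G\coloneqq\lceil n/s\rceil$. Partition the variables into sets $X_1,\dots,X_G$ of size at most $s$. For each $g\in[G]$, fix a surjection $\psi_g$ from the $N!$ states to the truth assignments of $X_g$.

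An input $u$ of the layer consists of a scalar $u_0$ and a block $u^{g,j}\in\R^{r+1}$ for every $g\in[G]$ and $j\in[N]$. We write $u^g\coloneqq(u^{g,1},\dots,u^{g,N})$. The input dimension is
\begin{equation}\label{eq:dim}
d=GN(r+1)+1 .
\end{equation}
The layer $\phi_\Phi$ has the following neurons, where $\pm$ means that both signs are included.
\begin{enumerate}
\item[(N1)] $\Eq(u_0)$, and $\Eq\bigl(\tc(u^{g,j})-\tc(u^{1,1})\bigr)$ for all $(g,j)\neq(1,1)$.
\item[(N2)] $\pm M\,u^{g,j}(-\alpha_i)-u_0$ for all $(g,j)$ and all $i\in[2r]$.
\item[(N3)] $\Neg\bigl(\pm M(\tc(u^{g,j})-u_0)-u_0,\ f\bigr)$ for all $(g,j)$ and each of the $r+1$ coordinates $f$ of $u^{g,j}$.
\item[(N4)] $\Eq\bigl(\sum_{j=1}^Nu^{g,j}(0)-\Gamma\tc(u^{1,1})\bigr)$ for all $g$.
\item[(N5)] For each clause, let $H$ be the set of indices $g$ such that the clause contains a variable of $X_g$. For each tuple of states $(\pi_g)_{g\in H}$ such that the assignments $\psi_g(\pi_g)$ falsify the clause, we add
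\[
\Neg\Bigl(u_0+2\sum_{g\in H}\bigl(\inner{v_{\pi_g},u^g}-\rho^2u_0\bigr),\ \tc(u^{1,1})\Bigr).
\]
\end{enumerate}

\begin{proposition}\label{prop:reduction}
The layer $\phi_\Phi$ is non-injective if and only if $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:witness}. Suppose first that $\Phi$ is satisfiable, and choose states $\sigma_1,\dots,\sigma_G$ such that the $\psi_g(\sigma_g)$ form a satisfying assignment. Set
\[
x_0\coloneqq1,\qquad x^{g,j}\coloneqq q_{\sigma_g(j)},\qquad y_0\coloneqq0,\qquad y^{g,j}\coloneqq q_{\overline{\sigma_g(j)}} .
\]
Then $y\ne0$, and (N1) is satisfied since all $q_T$ are monic. A neuron of (N2) has value $-1$ at $x$ if $i\in\sigma_g(j)$, and value $0$ at $y$ otherwise. The neurons of (N4) are satisfied by Lemma~\ref{lem:group}(a). For (N3) and (N5) we apply Observation~\ref{obs:gadgets}(c), noting that all coordinates of $x$ have absolute value at most $\rho$. In (N3), the form $h$ has value $-1$ at $x$. In (N5), we have $\pi_g\ne\sigma_g$ for some $g\in H$ because the clause is satisfied, so $h(x)\le1-2=-1$ by Lemma~\ref{lem:group}(b). Thus $(x,y)$ is a witness.

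Conversely, let $(x,y)$ be a witness. By (N1) we have $y_0=0$, so some block of $y$ is nonzero. For every block with $y^{g,j}\ne0$, the neurons (N3) and Observation~\ref{obs:gadgets}(b) give
\[
M\,|\tc(x^{g,j})-x_0|<x_0 .
\]
In particular $x_0>0$. As there is no bias, we may rescale $x$ so that $x_0=1$. By (N2) and $y_0=0$, for each block and each $i\in[2r]$ we have $|x^{g,j}(-\alpha_i)|<1/M$ or $y^{g,j}(-\alpha_i)=0$. Hence Lemma~\ref{lem:block} applies to every block with $y^{g,j}\neq0$, and such a block has $\tc(y^{g,j})\ne0$. By (N1), all blocks of $y$ have the same top coefficient, and we rescale $y$ so that it is $1$. Thus all blocks of $y$ are nonzero, and Lemma~\ref{lem:block} yields sets $T_{g,j}\in\mathcal T$ with
\[
\|x^{g,j}-q_{T_{g,j}}\|<\eta\qquad\text{and}\qquad y^{g,j}=q_{\overline{T_{g,j}}}\qquad\text{for all }(g,j).
\]
By (N4) and Lemma~\ref{lem:group}(a), each map $\pi_g\colon j\mapsto T_{g,j}$ is a state. Moreover, $\|x^g-v_{\pi_g}\|<N\eta$, so
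\[
\inner{v_{\pi_g},x^g}-\rho^2=\inner{v_{\pi_g},x^g-v_{\pi_g}}>-\rho N\eta=-\frac1{2k}.
\]
Suppose that the assignments $\psi_g(\pi_g)$ falsify a clause. Since $|H|\le k$, the form $h$ in the corresponding set (N5) satisfies $h(x)>0$. But $\tc(y^{1,1})=1$, so Observation~\ref{obs:gadgets}(b) gives $h(x)<0$, a contradiction. Hence $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c_r\coloneqq N(r+1)/s$, which depends only on $r$. From $N!\ge(N/e)^N$ and $N\ge4^r/(2r+1)$ we get
\[
s\ge N\log_2(N/e)-1\ge N(\log_2N-2)\ge N\bigl(2r-\log_2(2r+1)-2\bigr).
\]
Hence $\limsup_{r\to\infty}c_r\le1/2$. Since $\log_2(4-\varepsilon)<2$, we can fix $r$ with $\theta\coloneqq c_r\log_2(4-\varepsilon)<1$. For this $\theta$, let $k$ and $c$ be given by the sparse form of SETH.

Let $\Phi$ be a $k$-CNF formula with $n$ variables and at most $cn$ clauses. Since $r$ and $k$ are constants, $\phi_\Phi$ can be constructed in polynomial time. By \eqref{eq:dim}, we have $c_rn\le d\le c_rn+O(1)$. Each block, each group, and each clause contributes $O(1)$ neurons, so $m=O(n)=O(d)$. Each neuron has $O(1)$ nonzero coefficients, and these are integers of absolute value $O(1)$. Thus the instance obeys the stated restrictions for some constant $C$. By Proposition~\ref{prop:reduction}, an algorithm with running time $(4-\varepsilon)^d\cdot\poly(S)$ would decide $\Phi$ in $2^{\theta n}\cdot\poly(n)$ time, contradicting SETH.
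\end{proof}

\section{A Single-Exponential Algorithm for ReLU-Layer Injectivity}\label{sec:algorithm}

We now show that the lower bound is attained. Like the algorithm of \citet{FGS25}, ours maintains a subspace spanned by weight vectors and branches on $O(d)$ neurons that may be added to it. The difference is that we replace each subspace by the optimum of an associated linear program and treat each optimum only once. The key fact is that there are only $O(4^d)$ such optima.

\subsection{Subspaces and Linear Programs}

For a linear subspace $L\subseteq\R^d$, let $J(L)\coloneqq\{i\in[m]\mid w_i\notin L\}$. We call $L$ \emph{collapsing} if there is an $x\in\R^d$ with $\inner{w_i,x}+b_i<0$ for all $i\in J(L)$. By Lemma~\ref{lem:witness},
\begin{equation}\label{eq:directions}
\{\text{collision directions}\}=\bigcup_{L\ne\R^d\text{ collapsing}}L^\perp\setminus\{0\}.
\end{equation}
Indeed, if $(x,y)$ is a witness, then $y^\perp$ is collapsing. If $L$ is collapsing by virtue of $x$, then $(x,y)$ is a witness for every nonzero $y\in L^\perp$.

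Let $D\coloneqq d+3$, and write points of $\R^D$ as $z=(t,\tau,\mu,u)$ with $t,\tau,\mu\in\R$ and $u\in\R^d$. For $i\in[m]$, define $a_i\in\Z^D$ by
\[
\inner{a_i,z}=t-\inner{w_i,u-\mu\mathbf 1}-b_i\tau .
\]
Let $A\ge1$ be the largest absolute value of an entry of any $a_i$, and put $K\coloneqq D!\,A^D+1$. For a subspace $L$, we consider the polyhedron
\[
P(L)\coloneqq\{z\in\R^D\mid z\ge0,\ \inner{a_i,z}\ge K^i\text{ for all }i\in J(L)\}.
\]
The powers $K^i$ serve to remove degeneracies. The polyhedron is nonempty, since $t$ may be chosen large, and it lies in the nonnegative orthant. Hence it has a unique minimum $z(L)$ in the lexicographic order $\prec$, and $z(L)$ is a vertex. Note that $L\subseteq L'$ implies $P(L)\subseteq P(L')$ and thus $z(L')\preceq z(L)$.

For $z\in\R^D$, we record the tight constraints and the span of the violated ones:
\[
B(z)\coloneqq\{i\in[m]\mid\inner{a_i,z}=K^i\},\qquad
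U(z)\coloneqq\spn\{w_i\mid\inner{a_i,z}<K^i\}.
\]
The following properties are proved in Appendix~\ref{app:algorithm}.

\begin{lemma}\label{lem:lp}
Let $L$ and $L'$ be subspaces of $\R^d$, and let $z=z(L)$.
\begin{enumerate}
\item[(a)] $L$ is collapsing if and only if the first coordinate $z_1$ is $0$.
\item[(b)] $B(z)\subseteq J(L)$ and $|B(z)|\le D$.
\item[(c)] If $z(L')\prec z$, then $w_i\in L'$ for some $i\in B(z)$.
\item[(d)] If $L'\supseteq L$ and $w_i\in L'$ for some $i\in B(z)$, then $z(L')\prec z$.
\item[(e)] $U(z)\subseteq L$ and $z(U(z))=z$.
\end{enumerate}
\end{lemma}

Call a point \emph{critical} if it equals $z(L)$ for some proper subspace $L\subsetneq\R^d$. By \eqref{eq:directions} and Lemma~\ref{lem:lp}(a), the layer is non-injective if and only if some critical point has first coordinate $0$. Although the rows of $W$ may span about $m^{d-1}$ proper subspaces, the number of critical points is bounded independently of $m$.

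\begin{lemma}\label{lem:count}
There are at most $\binom{2d+2}{d-1}$ critical points.
\end{lemma}

\begin{proof}
For each critical point $z$, fix a proper subspace $L_z$ with $z(L_z)=z$. For $i\in J(L_z)$, the linear form $\inner{w_i,\cdot}$ does not vanish identically on $L_z^\perp\neq\{0\}$. A real vector space is not a finite union of proper subspaces, so there is a nonzero $y_z\in L_z^\perp$ with $\inner{w_i,y_z}\ne0$ for all $i\in J(L_z)$. Define
\[
F_z(y)\coloneqq\inner{y_z,y}^{D-|B(z)|}\prod_{i\in B(z)}\inner{w_i,y}.
\]
By Lemma~\ref{lem:lp}(b), this is a homogeneous polynomial of degree $D$ in $y\in\R^d$, and $F_z(y_z)\ne0$.

Let $z'\prec z$ be another critical point. By Lemma~\ref{lem:lp}(c), we have $w_i\in L_{z'}$ for some $i\in B(z)$. Then $\inner{w_i,y_{z'}}=0$, and hence $F_z(y_{z'})=0$. So the matrix $(F_z(y_{z'}))_{z,z'}$, with rows and columns sorted by $\prec$, is triangular with nonzero diagonal. It follows that the $F_z$ are linearly independent. The space of homogeneous polynomials of degree $D$ in $d$ variables has dimension $\binom{D+d-1}{d-1}=\binom{2d+2}{d-1}$.
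\end{proof}

\subsection{Enumerating the Critical Points}

Algorithm~\ref{alg:main} finds the critical points by a graph search.

\begin{algorithm}[t]
\caption{CriticalPoints}\label{alg:main}
\KwIn{$W\in\Z^{m\times d}$, $b\in\Z^m$}
\KwOut{whether $\phi_{W,b}$ is injective}
$Z\gets\{z(\{0\})\}$\;
\While{$Z$ contains an unprocessed point $z$}{
  mark $z$ as processed\;
  \ForEach{$i\in B(z)$}{
    $L'\gets U(z)+\spn\{w_i\}$\;
    \lIf{$L'\ne\R^d$ and $z(L')\notin Z$}{add $z(L')$ to $Z$}
  }
}
\lIf{some $z\in Z$ has $z_1=0$}{\Return ``not injective''}
\Return ``injective''\;
\end{algorithm}

\begin{lemma}\label{lem:complete}
Algorithm~\ref{alg:main} terminates, and at the end $Z$ is the set of all critical points.
\end{lemma}

\begin{proof}
Only critical points enter $Z$, and each is processed once, so the algorithm terminates. Let $L^*$ be a proper subspace. We show that $z(L^*)$ belongs to the final set $Z$.

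Consider the points of $Z$ that have the form $z(L)$ with $L\subseteq L^*$. The point $z(\{0\})$ is one of them. Let $z=z(L)$ be the lexicographically smallest one. Then $z(L^*)\preceq z$. Suppose that $z(L^*)\prec z$. By Lemma~\ref{lem:lp}(c), there is an $i\in B(z)$ with $w_i\in L^*$. By Lemma~\ref{lem:lp}(e), we have $U(z)\subseteq L\subseteq L^*$, so $L'\coloneqq U(z)+\spn\{w_i\}$ is contained in $L^*$. In particular $L'$ is proper, so $z(L')\in Z$ once $z$ has been processed. Since $z=z(U(z))$, Lemma~\ref{lem:lp}(d), applied to $U(z)$ and $L'$, gives $z(L')\prec z$. This contradicts the choice of $z$. Hence $z(L^*)=z\in Z$.
\end{proof}

\begin{theorem}\label{thm:upper}
\ReLUInj{} can be solved deterministically in $\binom{2d+2}{d-1}\cdot\poly(S)\le4^{d+1}\cdot\poly(S)$ time.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:main} is correct by Lemma~\ref{lem:complete}, Lemma~\ref{lem:lp}(a), and \eqref{eq:directions}. By Lemma~\ref{lem:count}, it processes at most $\binom{2d+2}{d-1}$ points, and by Lemma~\ref{lem:lp}(b) each of them leads to at most $D$ subspaces $L'$.

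Every such subspace is spanned by rows of $W$, so $J(L')$ can be computed by Gaussian elimination. The numbers $K^i$ have $O(mD\log(DA))$ bits. Thus $P(L')$ and its vertex $z(L')$ have encoding length $\poly(S)$, uniformly in $L'$, and $z(L')$ is obtained by solving $D$ linear programs of polynomial size. We keep $Z$ in a balanced search tree and the unprocessed points in a queue. Then each search or insertion needs $O(\log|Z|)=O(d)$ comparisons.
\end{proof}

The algorithm computes more than a yes/no answer: it describes all collision directions.

\begin{corollary}\label{cor:subspaces}
The collision directions of a ReLU-layer with $d$ inputs are the nonzero vectors in a union of at most $\binom{2d+2}{d-1}$ subspaces, which can be listed in $4^d\cdot\poly(S)$ time. For every $d\ge3$ there is a layer for which $\binom{2d-4}{d-2}$ subspaces are necessary. Both numbers are $\Theta(4^d/\sqrt d)$.
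\end{corollary}

\begin{proof}
Let $L$ be proper and collapsing, and let $z=z(L)$. By Lemma~\ref{lem:lp}(a) and (e), $U(z)$ is also proper and collapsing, and $L^\perp\subseteq U(z)^\perp$. So in \eqref{eq:directions} it suffices to take the subspaces $U(z)$ for critical points $z$ with $z_1=0$.

For the lower bound, let $r=d-2$ and $k=1$. Take the coordinate $u_0$ and a single block, with the neurons $\Eq(u_0)$, (N2), and (N3). As in the proof of Proposition~\ref{prop:reduction}, the pair $\bigl((1,q_T),(0,q_{\overline T})\bigr)$ is a witness for each $T\in\mathcal T$, and in every witness $(x,y)$ the vector $y$ is a multiple of some $(0,q_{\overline T})$. Hence the collision directions form exactly $\binom{2r}r$ distinct lines.
\end{proof}

\section{Networks with an Output Layer}\label{sec:output}

An affine map applied after the ReLU-layer can make the contributions of different neurons cancel, so Lemma~\ref{lem:witness} no longer applies. We show that this changes the parameterized complexity. As in the reduction of \citet{FGHS26} for deeper networks, our network is injective exactly when one output coordinate is strictly monotone on a family of parallel lines. We encode the instance in the slope of that coordinate, which requires only one hidden layer.

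\begin{theorem}\label{thm:twolayer}
Deciding whether a 2-layer ReLU network $f\colon\R^d\to\R^d$ is injective is coW[1]-hard with respect to $d$. Unless ETH fails, it cannot be done in $g(d)\cdot S^{o(d)}$ time for any computable function $g$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Clique}. Let $([n],E)$ be a simple graph, and let $k\geq2$ be the clique size. Put $d\coloneqq k$, $\delta\coloneqq1/(2n+2)$, and $\kappa\coloneqq k+\binom k2$. We define $\kappa$ families of affine functions on $\R^k$:
\begin{itemize}
\item for each $i\in[k]$, the functions $x_i-a$ with $a\in[n]$;
\item for all $i<j$ in $[k]$, the functions $\bigl(x_i-a+n(x_j-a')\bigr)/(n+1)$ with $(a,a')\in[n]^2$ and $\{a,a'\}\in E$.
\end{itemize}
Let $\mathcal A$ be the collection of all these functions. Each of them has slope $1$ in direction $\mathbf 1$. Let $\nu(x)$ be the number of $\ell\in\mathcal A$ with $|\ell(x)|<\delta$. Two members of one family differ by a constant of absolute value at least $2\delta$, so each family contributes at most one to $\nu(x)$.

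We claim that $\nu$ attains the value $\kappa$ if and only if the graph has a $k$-clique. If $a_1,\dots,a_k$ is a clique, then $\nu(a_1,\dots,a_k)=\kappa$. Conversely, let $\nu(x)=\kappa$. Then there are $a_i\in[n]$ with $|x_i-a_i|<\delta$. For $i<j$, there is an edge $\{a,a'\}$ such that $x_i+nx_j$ is at distance less than $1/2$ from $a+na'$. It is also at distance less than $1/2$ from $a_i+na_j$. So these two integers are equal, and $(a,a')=(a_i,a_j)$. Hence $a_1,\dots,a_k$ is a clique.

Now define
\[
h(x)\coloneqq(\kappa-\tfrac12)\,x_k-\sum_{\ell\in\mathcal A}\bigl([\ell(x)+\delta]_+-[\ell(x)-\delta]_+\bigr),\qquad
f(x)\coloneqq(x_1-x_k,\dots,x_{k-1}-x_k,\ h(x)).
\]
Since $x_i=[x_i]_+-[-x_i]_+$, the map $f$ is a 2-layer ReLU network with $O(k^2n^2)$ neurons. It is injective if and only if $h$ is injective on every line $x+\R\mathbf 1$. Apart from finitely many breakpoints, the continuous function $\lambda\mapsto h(x+\lambda\mathbf 1)$ has slope $\kappa-\frac12-\nu(x+\lambda\mathbf 1)$.

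If there is no $k$-clique, then this slope is at least $1/2$ on every line, and $f$ is injective. If there is a $k$-clique, then on the line through $(a_1,\dots,a_k)$ the slope is $-1/2$ near that point and positive far away from it. So $h$ is not monotone on this line, and $f$ is not injective. Since $d=k$ and $f$ has polynomial size, both statements follow.
\end{proof}

\section{Conclusion}

Injectivity of a ReLU-layer can be decided in $4^d\cdot\poly(S)$ time, and under SETH the base $4$ is optimal. The same base describes, unconditionally, the largest number of subspaces along which a layer can lose information. With an affine output layer, the problem is coW[1]-hard. Some questions remain open:
\begin{itemize}
\item[--] Can \ReLUInj{} be solved in $2^{O(d)}\cdot\poly(S)$ time and polynomial space?
\item[--] What is the optimal base if the rows of $W$ are in general position, or if each row has at most two nonzero entries?
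\item[--] What is the exact maximum number of subspaces in Corollary~\ref{cor:subspaces}?
\end{itemize}

\appendix
\section{Appendix}

\subsection{Appendix to Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $T\coloneqq\{i\in[2r]\mid|p(-\alpha_i)|<1/M\}$. The nonzero polynomial $p'$ vanishes at $-\alpha_i$ for all $i\notin T$ and has at most $r$ roots, so $|T|\ge r$. By \eqref{eq:M}, we have $\|p-q_{T'}\|<\eta$ for every $r$-element subset $T'\subseteq T$. Distinct integer vectors have distance at least $1>2\eta$, so there is only one such subset. Hence $T\in\mathcal T$ and $\|p-q_T\|<\eta$. Finally, $p'$ has degree at most $r$ and vanishes at the $r$ distinct roots of the monic polynomial $q_{\overline T}$, so $p'=\tc(p')\,q_{\overline T}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
(a) We have $q_T(0)=(N+1)^{e(T)}$ with $e(T)\coloneqq\sum_{i\in T}2^{i-1}$, and the exponents $e(T)$ are pairwise distinct. Let $n_T\in\{0,\dots,N\}$ be the number of indices $j$ with $\overline{T_j}=T$. The equation reads
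\[
\sum_{T\in\mathcal T}n_T(N+1)^{e(T)}=\sum_{T\in\mathcal T}(N+1)^{e(T)} .
\]
By uniqueness of expansions in base $N+1$, it holds if and only if $n_T=1$ for all $T$. Complementation permutes $\mathcal T$, so this is the case if and only if $j\mapsto T_j$ is a bijection.

(b) Every $v_\pi$ contains each $q_T$ exactly once, so $\|v_\pi\|^2=\rho^2$. For $\pi\ne\sigma$ we have $v_\pi\ne v_\sigma$, and hence $\inner{v_\pi,v_\sigma}=\rho^2-\frac12\|v_\pi-v_\sigma\|^2<\rho^2$. Both $\inner{v_\pi,v_\sigma}$ and $\rho^2$ are integers.
\end{proof}

\subsection{Appendix to Section~\ref{sec:algorithm}}\label{app:algorithm}

We first show that the choice of $K$ rules out degeneracies.

\begin{lemma}\label{lem:generic}
Consider the inequalities $z_j\ge0$ for $j\in[D]$ and $\inner{a_i,z}\ge K^i$ for $i\in[m]$. At every point of $\R^D$, the normal vectors of those inequalities that hold with equality are linearly independent.
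\end{lemma}

\begin{proof}
Suppose that this fails at a point $z$, and take a minimal dependent family of tight normals. By Cramer's rule, it has a linear dependency whose coefficients are, up to sign, subdeterminants of the matrix formed by these normals. By minimality all coefficients are nonzero. They are integers of absolute value at most $D!\,A^D=K-1$.

The unit vectors are independent, so the set $I$ of indices $i$ such that $a_i$ belongs to the family is nonempty. Let $\lambda_i$ be the coefficient of $a_i$. Taking the inner product of the dependency with $z$ gives $\sum_{i\in I}\lambda_iK^i=0$. For $i^*\coloneqq\max I$, the term $\lambda_{i^*}K^{i^*}$ has absolute value at least $K^{i^*}$. The remaining terms sum to at most $(K-1)\sum_{i=1}^{i^*-1}K^i<K^{i^*}$ in absolute value, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
(a) Suppose that $z=(0,\tau,\mu,u)$, and put $x'\coloneqq u-\mu\mathbf 1$. Then $\inner{w_i,x'}+b_i\tau\le-K^i<0$ for all $i\in J(L)$. These expressions remain negative if $\tau\ge0$ is replaced by a slightly larger number $\tau'>0$. So the point $x'/\tau'$ shows that $L$ is collapsing.

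Conversely, let $\inner{w_i,x}+b_i<0$ for all $i\in J(L)$. Choose $\tau>0$ with $\tau(\inner{w_i,x}+b_i)\le-K^i$ for all $i\in J(L)$, and write $\tau x=u-\mu\mathbf 1$ with $u\ge0$ and $\mu\ge0$. Then $(0,\tau,\mu,u)\in P(L)$, so $z_1=0$.

(b) Since $z$ is a vertex of $P(L)$, at least $D$ of the inequalities defining $P(L)$ are tight at $z$. By Lemma~\ref{lem:generic}, at most $D$ of all $m+D$ inequalities are tight at $z$. Hence every tight inequality is one of those defining $P(L)$, and $|B(z)|\le D$.

(c) Let $z'\coloneqq z(L')\prec z$, and suppose that $B(z)\subseteq J(L')$. Then $z'$ satisfies every inequality that is tight at $z$. Hence $z+\lambda(z'-z)\in P(L)$ for small $\lambda>0$. This point is lexicographically smaller than $z$, a contradiction.

(d) By Lemma~\ref{lem:generic}, there is a vector $v$ with $\inner{a_i,v}=1$ that is orthogonal to all other normals tight at $z$. For small $\lambda>0$ we have $z+\lambda v\in P(L)$, so $z\prec z+\lambda v$ and therefore $z-\lambda v\prec z$. For small $\lambda>0$, the point $z-\lambda v$ satisfies all inequalities defining $P(L)$ except $\inner{a_i,\cdot}\ge K^i$. Since $J(L')\subseteq J(L)\setminus\{i\}$, it lies in $P(L')$. Hence $z(L')\prec z$.

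(e) If $\inner{a_i,z}<K^i$, then $i\notin J(L)$, that is, $w_i\in L$. Hence $U(z)\subseteq L$ and $P(U(z))\subseteq P(L)$. If $i\in J(U(z))$, then $\inner{a_i,z}\ge K^i$ by the definition of $U(z)$, so $z\in P(U(z))$. Being the lexicographic minimum of the larger polyhedron $P(L)$, the point $z$ is also that of $P(U(z))$.
\end{proof}

\end{document}
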